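\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\hy}{\mathbb H}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Smooth symmetries of exotic negatively curved manifolds\\ that are never isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
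Schoen and Yau asked whether a finite group of outer automorphisms of the fundamental group of a closed nonpositively curved manifold acts by isometries of some nonpositively curved metric. In the counterexamples of Farrell--Jones the group does not even act smoothly. We find a further obstruction, which is invisible to smooth actions. In each dimension $n\ge6$ we construct a manifold $N$, homeomorphic to a hyperbolic manifold $M$ and with curvature pinched arbitrarily close to $-1$, such that all of $\Isom(M)$ acts smoothly on $N$, yet every nonpositively curved metric on $N$ has trivial isometry group. Here $\Isom(M)$ can be any nontrivial finite $2$-group. The obstruction comes from the sphere at infinity, and the actions come from the Poincar\'e and Brieskorn spheres.
\end{abstract}

\section{Introduction}

Let $M=\hy^n/\pi$ be a closed hyperbolic manifold of dimension $n\ge6$, and let $N$ be a smooth manifold with a homeomorphism $h:M\to N$. Mostow rigidity identifies $\Out(\pi)$ with $\Isom(M)$. By a theorem of Borel \cite{Bor}, the isometry group of any metric $\rho$ on $N$ embeds in this group. Bustamante--Tshishiku \cite{BT1} introduced the symmetry constants
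\[
s(N)=\sup_\rho\frac{|\Isom(N,\rho)|}{|\Isom(M)|}
\qquad\text{and}\qquad
s_{<0}(N)=\sup_{K_\rho<0}\frac{|\Isom(N,\rho)|}{|\Isom(M)|}.
\]
Both lie between $1/|\Isom(M)|$ and $1$, provided $N$ has a negatively curved metric. The first is determined by the smooth finite group actions on $N$, and it is shown in \cite{BT1} that it can equal $1$ or be arbitrarily small. For the second, \cite{BT1} gives examples with $s_{<0}(N)=s(N)=1$ and notes that it is harder to compute. We show that the two constants can lie at opposite ends of their range.

Say that a subgroup $H\le\Isom(M)$ is \emph{realized by diffeomorphisms} if it lifts to $\Diff(N)$, and \emph{realized by a metric} $\rho$ if it lies in the image of $\Isom(N,\rho)$. Call a metric \emph{$\ep$-pinched} if its sectional curvatures lie in $[-1-\ep,-1]$.

\begin{mainthm}[maximal smooth symmetry, no geometric symmetry]\label{thm:A}
Let $n\ge6$ and $\ep>0$, and let $G$ be a nontrivial finite $2$-group. There are a closed hyperbolic $n$-manifold $M$ with $\Isom(M)\cong G$ and a smooth manifold $N$ homeomorphic to $M$ such that
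\begin{enumerate}
\item[(a)] $N$ has an $\ep$-pinched metric,
\item[(b)] $\Isom(M)$ is realized by diffeomorphisms of $N$, and
\item[(c)] every nonpositively curved metric on $N$ has trivial isometry group.
\end{enumerate}
In particular $s(N)=1$ and $s_{<0}(N)=1/|G|$.
\end{mainthm}

This is a special case of a result for arbitrary finite groups. Let $bP_{4j}$ be the cyclic group of homotopy $(4j-1)$-spheres that bound parallelizable manifolds. Call a prime $p$ \emph{admissible} in dimension $n$ if $p=2$, or if $p$ divides $|bP_{4j}|$ for some $j$ with $8\le4j\le n$.

\begin{mainthm}[prescribed geometric symmetry]\label{thm:B}
Let $n\ge6$ and $\ep>0$. Let $G$ be a finite group, and let $\mathcal C$ be a nonempty conjugation-invariant set of subgroups of admissible prime order. There are a closed hyperbolic $n$-manifold $M$ with $\Isom(M)=G$ and a smooth manifold $N$ homeomorphic to $M$ such that $G$ is realized by diffeomorphisms of $N$, and such that for $H\le G$ the following are equivalent:
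\begin{enumerate}
\item[(i)] $H$ is realized by a nonpositively curved metric on $N$;
\item[(ii)] $H$ is realized by an $\ep$-pinched metric on $N$;
\item[(iii)] $H$ contains no member of $\mathcal C$.
\end{enumerate}
\end{mainthm}

Since $2^{2j-1}-1$ divides $|bP_{4j}|$, the prime $7$ is admissible for $n\ge8$, the prime $31$ for $n\ge12$, and so on. The same phenomenon occurs for the connected sums of Farrell--Jones \cite{FJ89}, where it takes a numerical form. Recall that the group of homotopy $7$-spheres is $\Theta_7=bP_8\cong\Z/28$.

\begin{mainthm}[connected sums]\label{thm:C}
Let $M$ be a closed oriented hyperbolic $7$-manifold, and let $C\le\Isom(M)$ have prime order $p$. Assume that the fixed set of $C$ is nonempty and that all its components have codimension $2$. Let $\Sigma\in\Theta_7$ and $N=M\#\Sigma$.
\begin{enumerate}
\item[(a)] $C$ is realized by diffeomorphisms of $N$.
\item[(b)] If $C$ is realized by a nonpositively curved metric on $N$, then $\Sigma\in p\,\Theta_7$.
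\item[(c)] There is a universal constant $R$ with the following property. If $\Sigma\in p\,\Theta_7$ and $M$ contains an embedded $R$-ball disjoint from its other $C$-translates, then $C$ is realized by a negatively curved metric on $N$.
\end{enumerate}
\end{mainthm}

These results bear on two problems about transformation groups.
\begin{itemize}
\item {\it The Schoen--Yau problem.} Schoen--Yau \cite{SY} asked whether a finite group of outer automorphisms of the fundamental group of a closed nonpositively curved manifold is realized by some nonpositively curved metric. For surfaces this is Kerckhoff's theorem \cite{Ker}. In dimension $3$, Tshishiku--Zou \cite{TZ} proved that every orientation-preserving finite group action on a closed nonpositively curved manifold preserves a nonpositively curved metric. In high dimensions the answer is negative by Farrell--Jones \cite{FJ90}, and there are much stronger counterexamples in \cite{BT1,BT2}. In all of those, the group is not realized by diffeomorphisms. (For aspherical manifolds, Block--Weinberger \cite{BW} show that even realization by homeomorphisms can fail.) Theorem \ref{thm:A} shows that the answer stays negative when a smooth action is given in advance. To our knowledge these are the first such examples with negative curvature.

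\item {\it Divisibility of exotic spheres.} The actions on $M\#\Sigma$ constructed in \cite{BT1} require $\Sigma$ to be divisible by the order of the group, and \cite[\S2.2]{BT1} asks whether $\Isom^+(M)$ is ever realized without this assumption. For free orientation-preserving actions in dimension $7$, divisibility is necessary \cite{BT2}. Theorem \ref{thm:C} shows that for actions with fixed points it can fail, and that in the setting of the theorem it is forced by curvature. Proposition \ref{prop:manifolds} supplies an $M^7$ as in Theorem \ref{thm:C} with $\Isom(M)=C=\Z/2$. Taking $\Sigma$ to be a generator of $\Theta_7$ answers the question affirmatively.
\end{itemize}

{\it Remark.} It is easy to find a single smooth action that preserves no nonpositively curved metric, for instance by making a fixed set non-aspherical. The content of Theorem \ref{thm:A} is that no other action inducing the same outer automorphisms does better.

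\subsection{Techniques}

Smoothing theory assigns to $h:M\to N$ a class $\xi\in[M,\Top/O]$. We show that an invariant nonpositively curved metric constrains $\xi$ more than a smooth action does.

\medskip
{\bf The obstruction.} Nonpositive curvature identifies each unit tangent sphere of $\wt N$ with the boundary of $\pi$. This gives a topological isomorphism between the tangent bundles of $M$ and $N$ that commutes with all isometries. The use of the boundary to compare tangent bundles goes back to Farrell--Hsiang \cite{FH}. We combine it with a theorem of Kirby--Siebenmann on codimension $2$ \cite{KS75} to prove the following.

\begin{thm}\label{thm:obstruction}
Let $C\le\Isom(M)$ have prime order $p$, and suppose that $C$ is realized by a nonpositively curved metric on $N$. Let $Y$ be a closed connected oriented $m$-manifold with a nontrivial smooth orientation-preserving $C$-action, and let $y:Y\to M$ be an equivariant map. Assume that the fixed set $M^C$ has codimension $2$ at each point of $y(Y^C)$. Then
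\[
\langle y^*\xi^*e,[Y]\rangle=0\qquad\text{for all }e\in H^m(\Top/O;\F_p).
\]
\end{thm}

{\bf Smooth actions that violate it.} The Poincar\'e sphere and the Brieskorn exotic spheres are cyclic branched covers of spheres over knots. We insert their covering actions along a totally geodesic submanifold $S\subset M$ of codimension $m$. This changes $\xi$ by a class dual to $S$, while knotting the fixed set. If $S$ has a wide tubular neighborhood, then the method of \cite{FJ89,FJO} gives a pinched metric on the result, but not an invariant one.

\medskip
{\bf The hyperbolic manifolds.} We need $\Isom(M)$ to be exactly $G$, with prescribed fixed sets. Belolipetsky--Lubotzky \cite{BL} realize every finite group as an isometry group, but their actions are free. We instead glue non-commensurable arithmetic pieces along a graph, as in \cite{GPS,Rai,GL}.

\medskip
Our examples leave open dimensions $4$ and $5$, and groups of order $3$ or $5$ (these primes are never admissible). They also rely on fixed points, so they do not address the following.

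\begin{qu}
Let $N$ be a closed negatively curved manifold of dimension at least $6$ with a free smooth action of a finite group $G$. Does $N/G$ admit a negatively curved metric?
\end{qu}

{\it Section outline.} Theorem \ref{thm:obstruction} is proved in \S\ref{sec:obstruction} and Theorem \ref{thm:C} in \S\ref{sec:sum}. In \S\ref{sec:tubes} we construct the local models for the smooth actions. In \S\ref{sec:main} we deduce Theorems \ref{thm:A} and \ref{thm:B} and construct the required hyperbolic manifolds.

\section{An obstruction to realization by isometries}\label{sec:obstruction}

\subsection{Smoothings and tangent bundles}

A \emph{triple} $(E_0,E_1,\Phi)$ over a finite complex $Z$ consists of two vector bundles and a fiberwise homeomorphism $\Phi:E_0\to E_1$ preserving the zero sections. The space $\Top/O$ is the homotopy fiber of $BO\to B\Top$. So the virtual bundle $E_1-E_0$, with the topological trivialization given by $\Phi$, defines a class
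\[
[E_0,E_1,\Phi]\in[Z,\Top/O].
\]
This class is natural in $Z$, additive under direct sum, and invariant under isotopy of $\Phi$. It vanishes if $\Phi$ is linear.

The homeomorphism $h:M\to N$ induces an isomorphism $dh$ of tangent microbundles, and the class of the smoothing is $\xi=[TM,h^*TN,dh]$; see \cite[Essay IV]{KS77}. For a homeomorphism of compact manifolds that is a diffeomorphism near the boundary, $\xi$ is a homotopy class relative to the boundary.

\begin{prop}\label{prop:equivariant}
Suppose that $C\le\Isom(M)$ is realized by a nonpositively curved metric on $N$. Then there are a $C$-vector bundle $E$ over $M$ and a $C$-equivariant fiberwise homeomorphism $\Phi:TM\to E$ with $[TM,E,\Phi]=\xi$.
\end{prop}

\begin{proof}
Since $\pi$ is centerless, the group of lifts of $C$ to $\hy^n$ and the group of lifts of $C$ to $\wt N$ are both identified with the preimage $\Pi\le\Aut(\pi)$ of $C$. The Hadamard manifold $\wt N$ is Gromov hyperbolic. Hence the quasi-isometry $\tilde h$ extends to a homeomorphism of visual compactifications \cite[III.H.3]{BH}. For $\gamma\in\Pi$, the maps $\gamma\tilde h$ and $\tilde h\gamma$ are a bounded distance apart. So the boundary map $\partial h:\partial\hy^n\to\partial\wt N$ is $\Pi$-equivariant.

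Let $g:\hy^n\to\wt N$ be any $\pi$-equivariant continuous map. Define
\[
\Phi_g:T_x\hy^n\to T_{g(x)}\wt N
\]
by sending a nonzero vector pointing toward $z\in\partial\hy^n$ to the vector of the same length pointing toward $\partial h(z)$. This defines a triple $(TM,g^*TN,\Phi_g)$ over $M$. Any two choices of $g$ are $\pi$-equivariantly homotopic, so the class of the triple does not depend on $g$.

Every finite subgroup of $\Pi$ has a nonempty convex fixed set in $\wt N$. So $g$ can be chosen $\Pi$-equivariant, and then the triple is $C$-equivariant.

To identify the class, take $g=\tilde h$ instead. The map $dh$ is represented by the homeomorphisms $\exp_{\tilde h(x)}^{-1}\circ\,\tilde h\circ\exp_x$. These extend to the radial compactifications of the tangent spaces, continuously in $x$. On the boundary spheres they agree with $\Phi_{\tilde h}$. The Alexander trick, applied in each fiber, gives an isotopy from $dh$ to $\Phi_{\tilde h}$.
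\end{proof}

\subsection{Fixed sets of codimension two}

Let $\Top(k+2,k)$ be the group of homeomorphisms of $\R^{k+2}$ that fix $\R^k$ pointwise. Kirby--Siebenmann \cite{KS75} prove that, for $k\ge3$, the inclusion $O(2)\to\Top(k+2,k)$ induces an isomorphism on $\pi_i$ for $i<k$.

\begin{lem}\label{lem:codim2}
Let $C=\Z/p$ act trivially on a finite complex $F$, and let $(E_0,E_1,\Phi)$ be a $C$-equivariant triple over $F$. Write $E_i=V_i\oplus\nu_i$, where $V_i=E_i^C$, and assume that $\nu_0$ has rank $2$. After adding a trivial bundle with trivial action, $\Phi$ is equivariantly isotopic to $\phi\oplus\lambda$, where $\phi:V_0\to V_1$ is a fiberwise homeomorphism and $\lambda:\nu_0\to\nu_1$ is linear.
\end{lem}

\begin{proof}
Stabilize so that the rank $k$ of $V_0$ exceeds $\dim F+2$. The map $\Phi$ restricts to a fiberwise homeomorphism $\phi:V_0\to V_1$, so $\nu_1$ also has rank $2$. Composing with $\phi^{-1}\oplus1$, we may assume that $V_0=V_1$ and $\phi=1$.

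Choose invariant metrics on the $\nu_i$. The group $C$ acts on their fibers by rotations, so $\nu_i/C$ is again a Euclidean plane bundle. Consider the bundle over $F$ of homeomorphisms $V_0\oplus\nu_0/C\to V_0\oplus\nu_1/C$ that are the identity on $V_0$. Its fiber is $\Top(k+2,k)$. It contains the subbundle of linear isometries that are the identity on $V_0$, whose fiber is $O(2)$. The map $\Phi$ descends to a section of the first bundle, and by the theorem just quoted this section deforms into the second.

Lift the deformation to the branched covers $V_0\oplus\nu_i$, starting at $\Phi$. The lift is an equivariant isotopy, and it ends at a map of the form $1\oplus\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $F=Y^C$, so that $\dim F\le m-2$. Let $C$ act freely and linearly on a sphere $S^l$ with $l>m+1$, and put $Y_C=Y\times_CS^l$. This space contains $F\times(S^l/C)$.

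Pull back the equivariant triple of Proposition \ref{prop:equivariant} to $Y$. It descends to a triple over $Y_C$, whose class $\xi_C\in[Y_C,\Top/O]$ restricts to $y^*\xi$ on the fiber $Y$. By Lemma \ref{lem:codim2}, the restriction of $\xi_C$ to $F\times(S^l/C)$ is the class of $(V_0,V_1,\phi)$, which is pulled back from $F$. Since $H^m(F;\F_p)=0$, the class $\xi_C^*e$ vanishes on $F\times(S^l/C)$. It therefore comes from
\[
H^m\big(Y_C,\,F\times(S^l/C);\F_p\big)\cong H^m(Y/C,F;\F_p).
\]
The isomorphism holds because $C$ acts freely off $F$.

Thus $y^*\xi^*e$ is pulled back along $Y\to(Y/C,F)$. Off $F$ this map is an orientation-preserving $p$-fold covering, so it sends $[Y]$ to zero in $H_m(Y/C,F;\F_p)$.
\end{proof}

\section{Symmetry constants for $N=M\#\Sigma$}\label{sec:sum}

We collect three ingredients that are also needed later, and then prove Theorem \ref{thm:C}. By the \emph{standard rotation} action of $\Z/p$ on a disk $D^m$ we mean the action by rotations of the first two coordinates.

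\medskip
{\bf Cohomology classes of $\Top/O$.} Put $m(2)=3$. For an odd prime $p$ that is admissible in dimension $n$, let $m(p)=4j-1$, where $j\ge2$ is least such that $p$ divides $|bP_{4j}|$. In both cases $m(p)<n$. We use the following classes.
\begin{enumerate}
\item[(E1)] The Kirby--Siebenmann class $e\in H^3(\Top/O;\F_2)$.
\item[(E2)] For $p$ odd and $m=m(p)$, a class $e\in H^m(\Top/O;\F_p)$ that is nonzero on a generator of $bP_{m+1}\subset\pi_m(\Top/O)$. It exists by the Hurewicz theorem, because the $p$-localization of $\Top/O$ has a direct factor whose homotopy groups are the subgroups $bP_{*+1}\otimes\Z_{(p)}$ \cite[\S5]{Lan}.
\item[(E3)] A class $e\in H^7(\Top/O;\F_2)$ that is nonzero on a generator of $\Theta_7$. It exists because the first $k$-invariant of $\Top/O$ vanishes \cite{Kup}. This class is used only in Theorem \ref{thm:C}.
\end{enumerate}

{\bf Actions on Brieskorn spheres.}

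\begin{lem}\label{lem:brieskorn}
Let $p$ be a prime and let $m=4j-1\ge7$. There is a homotopy sphere $\Sigma_p$ that generates $bP_{m+1}/p\,bP_{m+1}$ and has a smooth $\Z/p$-action containing an invariant disk $D^m$ with the standard rotation action.
\end{lem}

\begin{proof}
By Brieskorn \cite{Bri}, the link of the singularity
\[
z_1^2+\dots+z_{2j-1}^2+z_{2j}^3+z_{2j+1}^{6k-1}=0
\]
represents $\pm k$ times a generator of $bP_{4j}$. Take $k=1$ if $p\le3$. Otherwise choose $k\ge1$ with $6k\equiv1\pmod p$. Then $p$ does not divide $k$, and $p$ divides one of the exponents. Let $\Z/p$ act on the corresponding coordinate by roots of unity. The fixed set is a nonempty submanifold of codimension $2$, and we take a small linear disk around one of its points.
\end{proof}

{\bf Pinched metrics on tubes.} Let $S$ be a closed hyperbolic manifold, a circle, or a point. The \emph{tube} $S\times D^m_R$ is the product of $S$ with a disk, with the hyperbolic metric
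\[
dr^2+\sigma_r,\qquad \sigma_r=\cosh^2(r)\,g_S+\sinh^2(r)\,g_{S^{m-1}},\qquad r\le R.
\]
The next lemma is the warping construction of \cite{FJ89,FJO}.

\begin{lem}\label{lem:warp}
Let $\phi\in\Diff(S\times S^{m-1})$ and $\delta>0$. For all large $R$, the manifold $S\times D^m_R$ has a metric with curvature in $[-1-\delta,-1+\delta]$ that equals $dr^2+\phi^*\sigma_r$ near the boundary.
\end{lem}

\begin{proof}
Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,\frac12]$ and equal to $1$ near $1$. Use the metric
\[
dr^2+\big(1-\chi(r/R)\big)\sigma_r+\chi(r/R)\,\phi^*\sigma_r=dr^2+e^{2r}\tau_r .
\]
It is hyperbolic for $r\le R/2$. For $r\ge R/2$, the metrics $\tau_r$ lie in a $C^\infty$-compact family that does not depend on $R\ge1$. Their first two $r$-derivatives tend uniformly to zero as $R\to\infty$.

Near a point with $r=r_0\ge R/2$, dilate local coordinates on $S\times S^{m-1}$ by $e^{r_0}$. For large $R$ the metric is then uniformly $C^2$-close to $dr^2+e^{2(r-r_0)}\tau$, where $\tau$ has constant coefficients. This last metric has curvature $-1$.
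\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) Write $\Sigma=a\Sigma_p+p\Sigma'$ with $a\ge0$. Form the equivariant connected sum of $M$ with $a$ copies of $\Sigma_p$ at fixed points, and with $p$ copies of $\Sigma'$ along a free orbit. This is possible with the correct orientations, since the standard rotation commutes with a reflection. The result is $N$, with an action inducing the given outer automorphisms.

(b) There is nothing to prove unless $p$ is $2$ or $7$. In these cases take $e$ from (E3) or (E2). The class $\xi$ is the composite of a degree one map $M\to S^7$ with $\Sigma\in\pi_7(\Top/O)$. Theorem \ref{thm:obstruction}, applied with $Y=M$, gives $e(\Sigma)=0$. Hence $\Sigma\in p\,\Theta_7$.

(c) Write $\Sigma=p\Sigma'$, and let $\phi\in\Diff(S^6)$ be a clutching map for $\Sigma'$. Remove the $p$ translates of the ball, and glue each back by $\phi$, using the metric of Lemma \ref{lem:warp}. The group $C$ permutes the new balls isometrically. Since $\Theta_7$ is finite, one value of $R$ works for all $\Sigma$.
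\end{proof}

\section{Smooth actions on exotic tubes}\label{sec:tubes}

\begin{prop}\label{prop:tube}
Let $n\ge6$, let $p$ be admissible, and put $m=m(p)$ and $C=\Z/p$. Let $e$ be the class from \textup{(E1)} or \textup{(E2)}. Let $S$ be a closed oriented hyperbolic manifold (or a circle) of dimension $n-m$, and let $C$ act on $T=S\times D^m$ by the standard rotation. There are a compact smooth $C$-manifold $X$ and a homeomorphism $h:T\to X$ such that
\begin{enumerate}
\item[(a)] $h$ is an equivariant diffeomorphism near the boundary,
\item[(b)] the relative class $\xi^*e$ of $h$ is nonzero on a fiber $(D^m,\partial D^m)$, and
\item[(c)] $h$ is homotopic, not necessarily relative to the boundary, to a diffeomorphism.
\end{enumerate}
\end{prop}

For odd $p$ this is immediate. Let $\Sigma_p^\circ$ be the complement of the open invariant disk of Lemma \ref{lem:brieskorn}, and put $X=S\times\Sigma_p^\circ$. The manifold $\Sigma_p^\circ$ is diffeomorphic to $D^m$. It is also homeomorphic to $D^m$ relative to the boundary, with smoothing class $\pm\Sigma_p$, and $e(\Sigma_p)\ne0$.

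For $p=2$ we have $m=3$, and the role of $\Sigma_p$ is played by the Poincar\'e sphere $P$. We must kill its fundamental group equivariantly. Write $\pi_S=\pi_1(S)$, and recall that $\Wh(\pi_S)=0$ \cite{FH}.

\begin{proof}[Proof of Proposition \ref{prop:tube} for $p=2$]
{\bf Construction of $X$.} The manifold $P$ is the double cover of $S^3$ branched over the $(3,5)$ torus knot. Let $A$ be the exterior of this knot, and let $\hat A$ be its double cover. Removing a linear ball around a fixed point of $P$ leaves
\[
P^\circ=\hat A\cup(D^2\times I),
\]
with the standard rotation on $\partial P^\circ=S^2$. The group $\pi_1(A)$ has two generators, so its commutator subgroup is normally generated by one element $g$. The Alexander module of the knot is annihilated by the Alexander polynomial
\[
\Delta=t^8-t^7+t^5-t^4+t^3-t+1,\qquad\text{and}\qquad\Delta\equiv1\pmod{t^2-1}.
\]

Attach a $2$-handle to $S\times A\times[0,1]$ along an interior circle in the top that represents $g$. Choose the framing so that the stable tangent bundle of the resulting cobordism $V_1$ is still pulled back from $S$. Both $V_1$ and its top have fundamental group $\pi_S\times\Z$. Since $\wt S$ is contractible, there is an exact sequence
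\[
\pi_2(V_1)\to H_2\big(V_1,S\times A;\Z[\pi_S\times\Z]\big)=\Z[\pi_S\times\Z]\to H_1\big(A;\Z[t^{\pm1}]\big).
\]
So some element of $\pi_2(V_1)$ maps to $\Delta$. As $n\ge6$, it is represented by a $2$-sphere embedded in the top of $V_1$. The normal bundle of this sphere is trivial, because $S$ is aspherical.

Attach a $3$-handle along the sphere, and call the result $V$. The fundamental groups of $V$ and of its top are still $\pi_S\times\Z$. The relative chain complex of $(V,S\times A)$ is multiplication by $\Delta$, which becomes an isomorphism on setting $t^2=1$.

Take the double cover of $V$ corresponding to $\pi_S\times2\Z$, and glue in $S\times(D^2\times I)\times[0,1]$. This gives a smooth $C$-cobordism $\hat V$, relative to the boundary, from $S\times P^\circ$ to a $C$-manifold $X$. It satisfies
\[
\pi_1(X)=\pi_1(\hat V)=\pi_S
\qquad\text{and}\qquad
H_*(\hat V,S\times P^\circ;\Z[\pi_S])=0 .
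\]

{\bf Parts (a) and (b).} By Freedman \cite{Fre}, $P$ bounds a contractible topological $4$-manifold $Z$. Regard $Z$ as a cobordism from $D^3$ to $P^\circ$, relative to the boundary. By the above and Poincar\'e duality,
\[
U=(S\times Z)\cup_{S\times P^\circ}\hat V
\]
is a topological $h$-cobordism from $T$ to $X$, relative to the boundary. The $s$-cobordism theorem gives $U\cong T\times[0,1]$. This defines a homeomorphism $h:T\to X$ satisfying (a).

The Kirby--Siebenmann invariant of $Z$ is the Rokhlin invariant of $P$, which is $1$. Since $\hat V$ is smooth, the Kirby--Siebenmann class of $(U,\partial U)$ is Poincar\'e dual to $S\times\{\mathrm{pt}\}$. In the product $T\times[0,1]$ it is therefore nonzero on $D^3\times[0,1]$. But this class is the suspension of $\xi^*e$, which proves (b).

{\bf Part (c).} The core $S\times\{0\}$ can be homotoped into $\partial T$, so $\xi$ is trivial on a neighborhood of the core. Concordance implies isotopy \cite[Essay I]{KS77}. So we may isotope $h$ to be a smooth embedding near $S\times\frac12D^3$. The closure of the complement of $h(S\times\frac12D^3)$ is a smooth $n$-dimensional $h$-cobordism with fundamental group $\pi_S$. Since $n\ge6$, it is a product, and (c) follows.
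\end{proof}

\section{Realization by diffeomorphisms but not by isometries}\label{sec:main}

The remaining input is a supply of hyperbolic manifolds.

\begin{prop}\label{prop:manifolds}
Let $n$, $G$ and $\mathcal C$ be as in Theorem \ref{thm:B}. For each order $p$ of a member of $\mathcal C$, there is a closed oriented hyperbolic manifold (or circle) $S_p$ of dimension $n-m(p)$ with the following property. For every $R>0$ there are a closed oriented hyperbolic $n$-manifold $M$ with $\Isom(M)=G$, and a finite $G$-invariant family of disjoint tubes in $M$, such that:
\begin{enumerate}
\item[(a)] The stabilizers of the tubes are exactly the members of $\mathcal C$. A tube whose stabilizer $C$ has order $p$ is isometric to $S\times D^{m(p)}_R$, for a finite cover $S$ of $S_p$, and $C$ acts on it by the standard rotation.
\item[(b)] For each such tube there is a closed connected oriented $C$-invariant submanifold $Y$ of dimension $m(p)$, on which $C$ preserves orientation. It meets the union of all the tubes in exactly one fiber of the given tube.
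\item[(c)] Every component of the fixed set of a nontrivial element of $G$ has codimension $2$.
\end{enumerate}
\end{prop}

We first show how this gives the main results.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
For each $p$, apply Proposition \ref{prop:tube} to $S_p$ to get a $\Z/p$-manifold $X_p$. Identify its boundary with $S_p\times S^{m(p)-1}$ by $h$. The diffeomorphism in part (c) then restricts to a diffeomorphism $\phi_p$ of $S_p\times S^{m(p)-1}$. Choose $\delta$ with $(1+\delta)/(1-\delta)\le1+\ep$, and choose $R$ so large that Lemma \ref{lem:warp} applies to every $\phi_p$.

Each finite cover $S\to S_p$ determines a cover $X\to X_p$. The action, the homeomorphism, the diffeomorphism and the metric all lift to this cover. So $X$ satisfies Proposition \ref{prop:tube} for $S$, and it has a metric with curvature in $[-1-\delta,-1+\delta]$ that agrees with the hyperbolic tube $S\times D_R^{m(p)}$ near the boundary.

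Let $M$ be given by Proposition \ref{prop:manifolds}. Each $G$-orbit of tubes has the form $G\times_C(S\times D_R^{m(p)})$. Replace it by $G\times_CX$, and call the result $N$. Then $G$ acts smoothly on $N$, and there is a homeomorphism $h:M\to N$ that is the identity outside the tubes. The complement of the tubes carries $\pi$, so the action induces the given inclusion $G\le\Out(\pi)$.

(i)$\Rightarrow$(iii). Suppose that some $C\in\mathcal C$ is realized by a nonpositively curved metric. Take a tube with stabilizer $C$, and the corresponding $Y$. The class $\xi$ is trivial outside the tubes. So Propositions \ref{prop:manifolds}(b) and \ref{prop:tube}(b) give $\langle\xi^*e,[Y]\rangle\ne0$. By Proposition \ref{prop:manifolds}(c), Theorem \ref{thm:obstruction} applies to $Y$, and this is a contradiction.

(iii)$\Rightarrow$(ii). If $H$ contains no member of $\mathcal C$, then it permutes the tubes freely. Put the above metric on one copy of $X$ in each $H$-orbit, and transport it by $H$. Use the hyperbolic metric elsewhere. After rescaling, this is an $H$-invariant $\ep$-pinched metric.

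The implication (ii)$\Rightarrow$(i) is trivial, so Theorem \ref{thm:B} is proved. For Theorem \ref{thm:A}, let $\mathcal C$ consist of all subgroups of order $2$. Then (iii) holds only for $H=1$. Finally, averaging any metric over $G$ shows that $s(N)=1$.
\end{proof}

We prove Proposition \ref{prop:manifolds} in four steps.

\subsection{Arithmetic groups (Step 1)}

Let $k\ne\mathbb Q$ be a totally real number field that contains $\cos(2\pi/p)$ and $\sin(2\pi/p)$ for each of the primes $p$. Let $\theta\in k$ be positive, with all its other conjugates negative. Put
\[
q_0=-\theta x_0^2+x_1^2+\dots+x_{n-1}^2,\qquad q=q_0+x_n^2,\qquad q'=q_0+ax_n^2 .
\]
Here $a\in k$ is totally positive and has odd valuation at some prime that is inert in $k(\sqrt d)$, where $d=\pm\theta$ is the signed discriminant of $q_0$. Note that $d$ is not a square, since it has conjugates of both signs.

The forms $q$ and $q'$ are not similar over $k$. For $n$ odd, their discriminants differ. For $n$ even, a similarity would give $q'\cong aq$, and hence $q_0\cong aq_0$ by Witt cancellation. This would make $a$ a norm from $k(\sqrt d)$, which it is not. So the cocompact arithmetic lattices defined by $q$ and $q'$ are not commensurable \cite[2.6]{GPS}.

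Both of these hyperbolic spaces contain the hyperplane $\wt W=\{x_n=0\}$, defined by $q_0$. In each, let $o$ be the point on the $x_0$-axis. The following is a standard combination of ping-pong with subgroup separability.

\begin{lem}\label{lem:combine}
Let $\Gamma$ be a torsion-free arithmetic lattice defined by $q$ or $q'$. Let $\mathcal X$ be a finite set of totally geodesic subspaces of $\hy^n$ with pairwise disjoint ideal boundaries, and let $D>0$. There is a constant $L$ with the following property. Suppose that for each $X\in\mathcal X$ we are given a subgroup $\pi_X<\Gamma$ that acts cocompactly on $X$, and whose nontrivial elements move $o$ by more than $L$. Then some finite-index subgroup $\Lambda<\Gamma$ contains all the $\pi_X$ and satisfies
\begin{equation}\label{eq:close}
g\in\Lambda,\quad X,X'\in\mathcal X,\quad d(X,gX')\le D\qquad\Longrightarrow\qquad g\in\pi_X\pi_{X'}.
\end{equation}
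Consequently, any family of $\Lambda$-translates of members of $\mathcal X$ that are pairwise within distance $D$ is a single $\Lambda$-translate of a subset of $\mathcal X$.
\end{lem}

\begin{proof}
The Gromov products at $o$ between points of distinct members of $\mathcal X$ are bounded. So for large $L$, a reduced word $g=g_1\cdots g_r$ in the groups $\pi_X$ determines a uniform quasi-geodesic $o,\,g_1o,\,\dots,\,go$. Hence these groups generate their free product $H$, and $H$ is convex cocompact.

Suppose that $r\ge1$, $g_1\notin\pi_X$ and $g_r\notin\pi_{X'}$. The path remains a uniform quasi-geodesic when it is prolonged to any point of $X$ at one end and to any point of $gX'$ at the other. So $d(X,gX')>D$ if $L$ is large. This proves \eqref{eq:close} for $g\in H$.

By cocompactness, the elements $g\in\Gamma$ with $d(X,gX')\le D$ form finitely many double cosets $\pi_Xg\pi_{X'}$. Convex cocompact subgroups of $\Gamma$ are separable, by Bergeron--Haglund--Wise \cite{BHW}. So some finite-index subgroup $\Lambda\supset H$ avoids those double cosets that do not lie in $H$. This gives \eqref{eq:close}.

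For the last assertion, translate the family so that it contains some $X\in\mathcal X$. By \eqref{eq:close}, its other members are $g_iX_i$ with $g_i\in\pi_X$ and $X_i\ne X$. Applying \eqref{eq:close} again, $g_i^{-1}g_j$ lies in $\pi_X\cap\pi_{X_i}\pi_{X_j}$. This intersection is trivial in the free product $H$.
\end{proof}

\subsection{Building blocks (Step 2)}

Fix one of the primes $p$, put $m=m(p)$, and work with the form $q$. Let $c$ be the rotation by $2\pi/p$ in the $(x_1,x_2)$-plane. It is defined over $k$.

Choose a $c$-invariant $\mathcal O_k$-lattice. Let $\Gamma$ be its principal congruence subgroup of level $\ell$, for a large rational prime $\ell$, intersected with the identity component of $\SO(q)$. Then $\Gamma$ is torsion-free and normalized by $c$. A finite-order element of $\Gamma c^b$, with $0<b<p$, has order $p$. So there are only finitely many possibilities for its characteristic polynomial, and this polynomial is congruent modulo $\ell$ to that of $c^b$. For large $\ell$ the two are equal. Thus
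\begin{equation}\label{eq:torsion}
\text{every nontrivial finite-order element of $\Gamma\rtimes\langle c\rangle$ fixes a subspace of codimension $2$.}
\end{equation}

The subspaces
\[
\wt Y=\{x_{m+1}=\dots=x_n=0\}\qquad\text{and}\qquad\wt S=\{x_1=\dots=x_m=0\}
\]
meet orthogonally at $o$. The rotation $c$ preserves $\wt Y$ and fixes $\wt S$ pointwise. Let $S_p$ be the quotient of $\wt S$ by a fixed congruence subgroup of the special orthogonal group of $q|_{\wt S}$. We choose this subgroup inside $\Gamma$, acting trivially on $x_1,\dots,x_m$.

Now let $R$ be given. Choose hyperplanes $W_0,\dots,W_n$ that are translates of $\wt W$ by elements of $O(q,k)$, and let $\mathcal W=\{c^bW_i\}$. We require the following.
\begin{enumerate}
\item[(W1)] The $p(n+1)$ members of $\mathcal W$ bound half-spaces with disjoint closures. These closures miss the closures of $\wt Y$ and of the $R$-neighborhood of $\wt S$.
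\item[(W2)] The normal vectors of $W_0,\dots,W_n$ are linearly independent.
\item[(W3)] The distances $d(W_i,c^bW_j)$, for $i<j$ and $0\le b<p$, differ from each other and from all the distances $d(W_i,c^bW_i)$.
\end{enumerate}
Small generic half-spaces near infinity have these properties, and $O(q,k)$ is dense in $O(n,1)$.

Every isometry that preserves $\mathcal W$ is a power of $c$. Indeed, by (W3) it preserves each $\langle c\rangle$-orbit in $\mathcal W$. After composing with a power of $c$ it preserves $W_0$, and then by (W3) it preserves every $W_j$. It also preserves the side of $W_j$ that contains the other hyperplanes. By (W2) it is the identity.

Choose a ball $K$ about $o$ that meets every member of $\mathcal W$, and let $D>2R+\operatorname{diam}K$. Apply Lemma \ref{lem:combine} to $\mathcal X=\mathcal W\cup\{\wt Y,\wt S\}$, with the following groups. For $\wt Y$ and $\wt S$, take deep congruence subgroups of the special orthogonal groups of these subspaces. For the members of $\mathcal W$, take conjugates of one deep principal congruence subgroup $\pi_W<\SO(q_0)$, chosen compatibly with the action of $c$. The group $\pi_W$ can be taken the same for all the primes $p$. Put $W=\wt W/\pi_W$. The reflection in $x_1$ induces an orientation-reversing isometry of $W$.

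The subgroup generated by all these groups is normalized by $c$. Intersecting $\Lambda$ with its conjugates by powers of $c$, we may assume that $\Lambda$ is normalized by $c$ as well. By \eqref{eq:close}, the manifold $\hy^n/\Lambda$ contains:
\begin{itemize}
\item an embedded tube $S\times D_R^m$, where $S$ covers $S_p$;
\item an embedded submanifold $Y$, covered by $\wt Y$, that meets the tube in exactly one fiber;
\item $p(n+1)$ disjoint copies of $W$, which miss $Y$ and the tube, and which $\langle c\rangle$ permutes freely.
\end{itemize}
Cut along the copies of $W$, and let $B_p$ be the component that contains $Y$ and the tube. It is a compact oriented hyperbolic manifold with totally geodesic boundary. By the last assertion of Lemma \ref{lem:combine}, the only translates of members of $\mathcal W$ that meet $K$ are the members of $\mathcal W$ themselves. So the region $\wt B_p$ containing $o$ has every member of $\mathcal W$ in its boundary. In particular, $\partial B_p$ consists of at least $n+1$ free $\langle c\rangle$-orbits of copies of $W$.

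\begin{lem}\label{lem:block}
$\Isom(B_p)=\langle c\rangle$.
\end{lem}

\begin{proof}
Lift an isometry of $B_p$ to an isometry $\alpha$ of $\wt B_p$. The hyperplanes in $\alpha\mathcal W$ bound $\wt B_p$ and are pairwise within distance $D$. By Lemma \ref{lem:combine}, $\alpha\mathcal W=g\mathcal W$ for some $g\in\Lambda$. So $g^{-1}\alpha$ is a power of $c$. It follows that $g$ preserves $\wt B_p$, so $g\in\pi_1(B_p)$.
\end{proof}

We also need a connecting piece. Apply Lemma \ref{lem:combine} to $q'$ and two $O(q',k)$-translates of $\wt W$ with disjoint closures, using the same group $\pi_W$ (which we take deep enough for this too). Cutting as before gives a compact connected oriented manifold $Q'$ with at least two boundary components, all isometric to $W$. Double $Q'$ along all but one of its boundary components. The result $Q$ is connected and has exactly two boundary components.

\subsection{Gluing (Step 3)}

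Choose a finite connected graph with a member $C_v\in\mathcal C$ attached to each vertex $v$. Put $B_v=B_{|C_v|}$, and identify $C_v$ with $\Isom(B_v)$. We require that
\begin{itemize}
\item every conjugacy class in $\mathcal C$ occurs at some vertex,
\item the valence of $v$ is the number of $C_v$-orbits of boundary components of $B_v$,
\item there is a loop $e_0$ at some vertex $v_0$, and
\item the first Betti number is at least $|G|$.
\end{itemize}
All the valences are at least $7$, so such a graph exists. Take a large even number of vertices for each conjugacy class, join them in a cycle, add the loop, and pair the remaining half-edges arbitrarily.

Put $Q_e=Q$ for each edge $e\ne e_0$. Let $Q_{e_0}$ consist of two copies of $Q$ glued end to end. Label the edges by elements $g_e\in G$ that generate $G$ and are trivial on a spanning tree.

The boundary of $G\times_{C_v}B_v$ is a union of copies of $G\times W$, one for each half-edge at $v$. For each edge $e$, attach $\{g\}\times Q_e$ to $\{g\}\times W$ at one end of $e$, and to $\{gg_e\}\times W$ at the other. This produces a closed connected hyperbolic manifold
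\[
M=\bigsqcup_v\,(G\times_{C_v}B_v)\ \cup\ \bigsqcup_e\,(G\times Q_e)
\]
with a faithful isometric $G$-action. Since $W$ has an orientation-reversing isometry, the gluings can be chosen so that $M$ is oriented.

Each copy of $B_v$ contains one tube and one submanifold $Y$, and its stabilizer is a conjugate of $C_v$. This gives (a) and (b) of Proposition \ref{prop:manifolds}. The group $G$ permutes the copies of the $Q_e$ freely, so (c) follows from \eqref{eq:torsion}.

\subsection{The isometry group (Step 4)}

Let $\alpha\in\Isom(M)$. We first show that $\alpha$ cannot take an interior point of a copy of $B_p$ to an interior point of a copy of $Q'$. Arguments of this kind appear in \cite{Rai,GL}.

Suppose that it does. Then in $\hy^n$ there are lifts of $\alpha(B_p)$ and of $Q'$ whose intersection $U$ has nonempty interior. The stabilizer $\Pi<\pi$ of this pair of lifts acts cocompactly on $U$. The convex set $U$ is bounded by two families of hyperplanes, and the members of each family are pairwise disjoint. So each face of $U$ covers a compact hyperbolic $(n-1)$-manifold with totally geodesic (possibly empty) boundary. By \cite[1.7]{GPS}, the Zariski closure of the stabilizer of the face contains the copy of $\SO_0(n-1,1)$ that preserves its hyperplane.

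The set $U$ is neither a half-space nor all of $\hy^n$, so it has faces in two different hyperplanes. Hence $\Pi$ is Zariski dense. But $\Pi$ lies in a conjugate of an arithmetic lattice defined by $q$, and also in a conjugate of one defined by $q'$. By \cite[1.6]{GPS} these lattices are commensurable, contrary to Step 1.

Therefore $\alpha$ permutes the copies of the blocks $B_v$, and it permutes the copies of the $Q_e$. The copies of $Q_{e_0}$ are distinguished among the latter by their volume. The blocks adjacent to them are exactly the $G$-translates of $B_{v_0}$. So after composing $\alpha$ with an element of $G$, we may assume that it preserves $B_{v_0}$. By Lemma \ref{lem:block}, it agrees on $B_{v_0}$ with an element of $C_{v_0}$. Since $M$ is connected, it equals that element. Thus $\Isom(M)=G$, and Proposition \ref{prop:manifolds} is proved. \qed

\end{document}
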